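# Periodic orbits of relay systems with delay: linearized stability and the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Ron proved a principle of linearized stability for a linear delay equation with one hysteresis relay. Their orbit is symmetric, its period equals the delay, and perturbations lie in certain fractional Sobolev spaces. We prove the principle for general $C^1$ functional differential equations with finitely many modes, with no symmetry and no relation between delays and period. It holds in the space of continuous functions and, for discrete delays, in a much larger Sobolev range. We then treat the critical case of spectral radius one. When a delay equals the distance between two switching times, as in Pyragas control, stability is decided by an explicit nonsmooth quadratic coefficient. Critical perturbations decay like $1/t$, and the amplitude beyond the stability boundary grows linearly.

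## 1. Introduction

### Previous results

Gurevich and Ron [GR] study
$$u'(t)=k\,\mathcal H(Mu)(t)-Bu(t)+Au(t-2T),\qquad u\in\mathbb R^N. \tag{1.1}$$
The relay $\mathcal H$ switches to $-1$ when $Mu$ reaches $\beta$, and to $+1$ when $Mu$ reaches $\alpha<\beta$. They consider a $2T$-periodic solution $U$ with two transversal switchings per period and $U'(t+T)=-U'(t)$. They prove that $U$ is asymptotically stable if a formal linearization has spectral radius below 1, and unstable if the radius exceeds 1. Their phase space $\mathbb B^s_p\times\mathbb R^N$ is built from $W^{s,p}$ with $0<s<1$ and $1<p<\min\{1/s,1/(1-s)\}$. Their method does not apply in the space of continuous functions, where the Poincaré map is not differentiable.

To our knowledge, this is still the strongest such theorem when the delay acts outside the relay. If the delay acts only inside the switching law, the return map is finite-dimensional and generically smooth [Si, SKHB]. Numerical methods for nonsmooth delay equations are developed in [Ba, PZL]. Akhmet [Ak] gives sufficient conditions for a stable periodic solution of time-periodic quasilinear delay systems with variable impulse times.

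### What is new

- **Theorem A** proves linearized stability, with exponential rate and asymptotic phase, and linearized instability, in the supremum norm. It allows nonlinear equations, arbitrary bounded discrete or distributed delays, several relays, delays inside the relays, and any period and number of switchings.
- **Theorem B** treats spectral radius exactly one, which [GR] leaves open even for (1.1).
- **Theorem C** extends these results, for discrete delays, to $W^{s,p}$ with $1\le p<\infty$, $0\le s<1+1/p$, $s\ne1/p$. The upper bound on $s$ is sharp.
- **Theorem D** expresses both criteria for (1.1) through explicit $N\times N$ determinants.

We do not treat grazing, simultaneous switchings, or degenerate critical cases.

The jump in the linearized equation is the classical saltation rule [AG]. Reduction to fixed switching times is in the spirit of [Ak], although we use a change of time. The adjoint pairing and characteristic matrices follow the smooth theory [HV, KV]. Steinherr Zazo and Rademacher [SR] showed that terms $x|x|$ govern the criticality of Hopf bifurcations in nonsmooth ODEs. Here such terms are created by the interaction of switching and delay, even when every mode is linear.

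## 2. Setting and results

Let $\mathcal C=C([-r,0],\mathbb R^N)$ with $r>0$, and write $u_t(\theta)=u(t+\theta)$. There are finitely many modes $q$. In mode $q$,
$$u'(t)=f_q(u_t),\qquad f_q\in C^1(\mathcal C,\mathbb R^N).$$
Each mode has finitely many *guards* $g\in C^1(\mathcal C,\mathbb R)$, each with a target mode. The system passes to the target mode as soon as $g(u_t)\ge0$. In (1.1) the guards are $M\varphi(0)-\beta$ and $\alpha-M\varphi(0)$.

Bounded linear functionals on $\mathcal C$ are measures, so they act on bounded Borel functions. Piecewise continuous functions are taken right-continuous. We write $v_{t-}$ for $v_t$ with its value at $\theta=0$ replaced by $v(t-)$.

Let $U$ be a solution which, together with its mode, has minimal period $\omega$. Its switching times are $t_j$, $j\in\mathbb Z$, with $t_0=0$ and $t_{j+m}=t_j+\omega$. Let $f_j$ be the vector field on $[t_{j-1},t_j)$ and $g_j$ the guard that fires at $t_j$. Put
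$$\ell_j=Dg_j(U_{t_j}),\qquad \nu_j=\ell_jU'_{t_j-},\qquad \Delta_j=U'(t_j)-U'(t_j-).$$
We assume throughout:

**(H1)** All guards of the mode used on $[t_{j-1},t_j)$ are negative at $U_t$ for $t\in[t_{j-1},t_j]$, except that $g_j(U_{t_j})=0$.

**(H2)** $\nu_j>0$, and $\ell_j$ has no atom at $t_l-t_j$ for $l<j$.

The condition on atoms is the no-collision condition of [SKHB]. It is automatic if the guards depend only on $\varphi(0)$. The orbits of [GR] satisfy (H1) and (H2).

Let $\Gamma_q$ be the union of the closed arcs $\{U_t:t_{j-1}\le t\le t_j\}$ traversed in mode $q$. For a solution $u$ with mode $q(t)$, put
$$\mathsf D(t)=\operatorname{dist}(u_t,\Gamma_{q(t)}).$$
We call $U$ *stable* if $\sup_t\mathsf D(t)\to0$ as the initial value of $\mathsf D$ tends to zero. It is *asymptotically stable* if, in addition, $\mathsf D(t)\to0$ for all nearby solutions.

Set $\mathcal A(t)=Df_j(U_t)$ on $[t_{j-1},t_j)$. The linearized equation is
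$$v'=\mathcal A(t)v_t,\qquad d_j=-\ell_jv_{t_j-}/\nu_j,\qquad v(t_j)-v(t_j-)=-d_j\Delta_j. \tag{2.1}$$
Here $d_j$ is the first-order displacement of the $j$th switching time.

A number $\mu\ne0$ is a *multiplier* if (2.1) has a nonzero solution on $\mathbb R$ with $v(t+\omega)=\mu v(t)$. Its multiplicity is the dimension of the corresponding generalized eigenspace of the shift by $\omega$. The solution $v=U'$, $d_j=-1$ gives the multiplier 1. Removing one copy of 1 leaves the *nontrivial* multipliers. Let $R$ be their largest modulus, with $R=0$ if there are none.

**Theorem A.**

1. Let $R<\varrho<1$. Suppose $u$ starts at a time $b\in[t_{j-1},t_j]$, in the mode of that arc, and $\varepsilon=\|u_b-U_b\|_{\mathcal C}$ is small. Then there is $\delta_\infty=O(\varepsilon)$ with
$$\|u_t-U_{t-\delta_\infty}\|_{\mathcal C}\le C\varepsilon\varrho^{(t-b)/\omega}\qquad(t\ge b).$$
Moreover, $U$ is asymptotically stable.
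2. If $R>1$, then $U$ is unstable.

We say that the system has *discrete delays* if the guards depend only on $\varphi(0)$ and
$$f_q(\varphi)=F_q(\varphi(-\tau_0),\dots,\varphi(-\tau_I)),\qquad 0=\tau_0<\dots<\tau_I\le r.$$
Then $\ell_j$ is a row vector, and (2.1) becomes
$$v'(t)=\sum_iA_i(t)v(t-\tau_i),\qquad v(t_j)=S_jv(t_j-),\qquad S_j=\mathrm{Id}+\Delta_j\ell_j/\nu_j .$$

Call $U$ *critical* if it has a simple nontrivial multiplier $\mu$ with $|\mu|=1$, and all nontrivial multipliers other than $\mu,\bar\mu$ lie in the open unit disc. Choose a solution $(v,d)$ of (2.1) on $\mathbb R$ such that $v\notin\mathbb CU'$ and $v(\cdot+\omega)-\mu v\in\mathbb CU'$. Take it real if $\mu$ is real. By Lemma 5 below there is a unique row function $y$ satisfying
$$y'(t)=-\sum_i y(t+\tau_i)A_i(t+\tau_i),\quad y(t_j-)=y(t_j)S_j,\quad y(t+\omega)=\mu^{-1}y(t), \tag{2.2}$$
together with $\langle y,v\rangle=1$ and $\langle y,U'\rangle=0$, where
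$$\langle y,v\rangle=y(0)v(0)+\sum_i\int_0^{\tau_i}y(t)A_i(t)v(t-\tau_i)\,dt .$$
Define
$$\Lambda=\frac12\sum_{\substack{1\le j\le m,\ i\ge1,\ l\in\mathbb Z\\ t_j-t_l=\tau_i}} y(t_j)\big[S_jA_i(t_j-)-A_i(t_j)\big]\Delta_l\;|d_j-d_l|\,(d_j-d_l). \tag{2.3}$$
This number involves no second derivatives of the equation. Let $\mathbb T$ be the unit circle if $\mu\notin\mathbb R$, and $\{\pm1\}$ otherwise.

**Theorem B.** Assume discrete delays, $C^2$ functions $F_q$ and guards, and let $U$ be critical. The continuous function $a:\mathbb T\to\mathbb R$ given by (5.2)–(5.4) has the following properties.

1. If $\mu$ is not a root of unity, then $a\equiv\frac8{3\pi}\operatorname{Re}\Lambda$. If $\mu=-1$, then $a\equiv\Lambda/2$.
2. If $\min a>0$, then $U$ is unstable.
3. If $\max a<0$, then $U$ is asymptotically stable. Every nearby solution either converges exponentially to the orbit or satisfies $0<\limsup_{t\to\infty}t\,\mathsf D(t)<\infty$.
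4. Let $\max a<0$. Let the $F_q$ and their first two derivatives depend continuously on a parameter $\kappa$, with $\kappa=0$ the given system, and let $U$ be a solution for all $\kappa$. (This is the situation in Pyragas control [Py].) Let $\mu_\kappa$ be the continuation of $\mu$, and put $G=\log|\mu_\kappa|$. For small $\kappa$ with $G>0$, every solution starting in a fixed neighbourhood of the orbit either converges to it exponentially or satisfies
$$G/C\le\limsup_{t\to\infty}\mathsf D(t)\le CG .$$

In 3 and 4, solutions of the second kind start arbitrarily close to the orbit. If $a$ is constant, their critical amplitude $z_n$ after $n$ periods (defined in Section 5) satisfies $n|z_n|\to1/|a|$ in 3. In 4, both $\liminf|z_n|$ and $\limsup|z_n|$ equal $(1+o(1))G/|a|$ as $\kappa\to0$.

At a generic smooth period-doubling or torus bifurcation, the corresponding orders are $t^{-1/2}$ and $\sqrt G$.

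**Theorem C.** Assume discrete delays and globally Lipschitz $F_q$. Let $X$ be one of the following spaces on $(-r,0)$, with $1\le p<\infty$:

- $W^{s,p}\times\mathbb R^N$ with $0\le s<1/p$, the second factor being the current value;
- $W^{s,p}$ with $1/p<s<1+1/p$;
- the space $\mathbb B^s_p\times\mathbb R^N$ of [GR].

The conclusions "asymptotically stable" and "unstable" in Theorems A and B hold for initial data and distances in $X$. The convergence in Theorem A(1) remains exponential, possibly at a smaller rate.

If some $\Delta_j\neq0$, the orbit itself does not lie in $W^{s,p}$ for $s\ge1+1/p$.

**Theorem D.** Consider (1.1) and an orbit as in [GR]. Put $\nu=MU'(T-)$ and
$$S=\mathrm{Id}-\tfrac2\nu kM,\qquad E(\lambda)=e^{T(\lambda^{-2}A-B)},$$
$$\chi(\lambda)=\det(\lambda+SE(\lambda)),\qquad \chi_0(\lambda)=\det(\lambda+E(\lambda)).$$

1. The multipliers are the squares of the nonzero roots of $\chi$, with multiplicity. The root $\lambda=1$ gives the trivial multiplier.
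2. Suppose $U$ is critical, $\mu=\lambda^2$ is not a root of unity, $\chi(\lambda)=0$ and $\chi_0(\lambda)\ne0$. Then
$$a=\frac{16}{3\pi}\,\frac{MAk}{\nu}\,|1-\lambda^{-2}|\;\operatorname{Re}\frac{(1-\lambda^{-2})\chi_0(\lambda)}{\lambda\chi'(\lambda)} .$$

Section 7 shows that both signs occur.

## 3. Straightening the switching times

The orbit is compact. Hence the $f_j$ and the guards are bounded and Lipschitz near it, and their Taylor remainders at points of the orbit are uniform. In particular, $U$ is Lipschitz and $U'$ is Lipschitz between switchings.

As $\varepsilon\downarrow0$, the quotients $(U_{t+\varepsilon}-U_t)/\varepsilon$ tend to $U'_t$ boundedly and pointwise. Therefore $U''=\mathcal A(t)U'_t$ almost everywhere, and $(U',-1)$ does solve (2.1).

### 3.1 The linear system

We need the forced system
$$v'=\mathcal A(t)v_t+\Phi,\qquad d_j=-\ell_jv_{t_j-}/\nu_j+\gamma_j,\qquad v(t_j)-v(t_j-)=-d_j\Delta_j . \tag{3.1}$$
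It is uniquely solvable forward in time by Picard iteration between the $t_j$. By Gronwall's inequality, on a bounded interval the forcing changes $(v,d)$ by at most $C(\|\Phi\|_{L^1}+\sum|\gamma_j|)$.

Fix an integer $K$ with $K\omega>r$, and put $J=[-2K\omega,0]$. Let $Y$ be the Banach space of pairs $(v,(d_j)_{t_j\in J})$, where $v$ is continuous on $J$ apart from arbitrary jumps at the $t_j$. The *state at time $n\omega$* of a solution is its restriction to $n\omega+J$, translated to $J$.

Let $\mathcal M:Y\to Y$ be the period map of (2.1). By the Arzelà–Ascoli theorem, $\mathcal M^{2K+1}$ is compact. On the generalized eigenspace of a nonzero eigenvalue, $\mathcal M$ is invertible, so the elements of that space extend to solutions on $\mathbb R$. Thus the nonzero spectrum of $\mathcal M$ consists of the multipliers, with their multiplicities.

Let $L$ be the operator induced on $Z=Y/\operatorname{span}(U',-1)$. Its nonzero spectrum consists of the nontrivial multipliers.

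Given $(v,d)$, let $\eta$ be the piecewise linear function with $\eta(t_j)=d_j$, and put $w=v+\eta U'$. The kernel of $(v,d)\mapsto(w,\eta')$ is $\operatorname{span}(U',-1)$. We may therefore norm $Z$ by
$$\|x\|=\sup_J|w|+\sup_J|\eta'| .$$

### 3.2 Nearby solutions

**Lemma 1.** Fix $H>0$. Let $u$ start as in Theorem A(1), with $\varepsilon$ small. Then $u$ exists on $[b,b+H]$ and satisfies $|u-U|\le C_H\varepsilon$ there. It follows the same sequence of switchings as $U$, at times $s_i=t_i+O(\varepsilon)$.

Under the assumptions of Theorem C, the same holds with $\varepsilon=|u(b)-U(b)|+\|u_b-U_b\|_{L^1}$.

*Proof.* Continue $u$ and $U$ in the current mode, without switching, slightly beyond $t_j$. Call the results $\tilde u$ and $\tilde U$. For either meaning of $\varepsilon$, Gronwall's inequality shows that they, and the values of the guards along them, differ by $O(\varepsilon)$.

By (H2) and dominated convergence, $g_j(\tilde U_t)$ has derivative $\nu_j>0$ at $t_j$. With (H1), this gives $g_j(\tilde U_t)\le-c(t_j-t)$ on $[t_{j-1},t_j]$, and $g_j(\tilde U_t)\ge c(t-t_j)$ just after $t_j$. The other guards stay below $-c$.

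Hence $g_j$ fires first, at a time $s_j=t_j+O(\varepsilon)$. Since $\tilde U$ is Lipschitz, $u_{s_j}$ is $O(\varepsilon)$-close to $U_{t_j}$. Repeat the argument finitely many times. ∎

We translate time by a multiple of $\omega$ so that the first switching of $u$ has index in $(-(2K+1)m,-2Km]$. Put $\delta_j=s_j-t_j$, and let $\eta$ be piecewise linear with $\eta(t_j)=\delta_j$. Define
$$h(t)=t+\eta(t),\qquad w=u\circ h-U,\qquad W=w-\eta U',\qquad \xi^t=u_{h(t)}-U_t .$$
Let $x_n\in Z$ be the class of the state of $(W,\delta)$ at time $n\omega$. Then $\|x_n\|$ measures $w$ and $\eta'$ on $n\omega+J$. It does not see accumulated phase drift.

For $\theta\in[-r,0]$ write $s=t+\theta$, and define $\rho=\rho(t,\theta)$ by $h(s+\rho)=h(t)+\theta$. If $\eta'$ is small, then $s+\rho\in[t-K\omega,t]$, and
$$\rho=\eta(t)-\eta(s+\rho),\qquad \xi^t(\theta)=w(s+\rho)+U(s+\rho)-U(s). \tag{3.2}$$
On $(t_{j-1},t_j)$ the differential equation reads
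$$w'=(1+\eta')f_j(U_t+\xi^t)-f_j(U_t). \tag{3.3}$$
Consequently
$$|\rho|+\|\xi^t\|+|w'(t)|\le C\|x_n\|\qquad\text{for }(n-K)\omega\le t\le n\omega. \tag{3.4}$$
Lemma 1 gives $\|x_0\|\le C\varepsilon$. Applied from time $s_{nm}$, it also gives $\|x_{n+1}\|\le C\|x_n\|$ whenever $x_n$ is small.

Now write $\xi^t=W_t+\eta(t)U'_t+\mathcal E^t$. By (3.2), $\mathcal E^t(0)=0$ and
$$\begin{aligned}\mathcal E^t(\theta)={}&[w(s+\rho)-w(s)]-U'(s)[\eta(s+\rho)-\eta(s)]\\&+[U(s+\rho)-U(s)-\rho U'(s)].\end{aligned} \tag{3.5}$$
Then $(W,\delta)$ solves (3.1) exactly, with
$$\begin{aligned}\Phi&=\mathcal A\mathcal E^t+\eta'\mathcal A\xi^t+(1+\eta')\big[f_j(U_t+\xi^t)-f_j(U_t)-\mathcal A\xi^t\big],\\ \gamma_j&=\ell_j(\xi^{t_j}-\mathcal E^{t_j})/\nu_j .\end{aligned} \tag{3.6}$$
Indeed, (3.3) gives $W'=(1+\eta')[f_j(U_t+\xi^t)-f_j(U_t)]-\eta\mathcal AU'_t$, which is the first equation. The second follows by applying $\ell_j$ to $\xi^{t_j}=W_{t_j-}+\delta_jU'_{t_j-}+\mathcal E^{t_j}$. The jump condition holds because $w$ is continuous.

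The construction also applies to a prescribed history. Choose numbers $\delta_j$ and a continuous $w$ on $J$, define $u$ by $u\circ h=U+w$, and solve forward from $h(0)$ in the mode of $[0,t_1)$. Then (3.3) and (3.6) hold for $t>0$.

**Lemma 2.** Fix $n$. If $\|x_0\|+\operatorname{Lip}(w|_{[-K\omega,0]})\le\varepsilon$, then $x_n=L^nx_0+o(\varepsilon)$, uniformly in the history. In particular, along solutions,
$$x_{n+1}=Lx_n+o(\|x_n\|). \tag{3.7}$$
For discrete delays and $C^2$ data, the remainder in (3.7) is $O(\|x_n\|^2)$.

*Proof.* On $[-K\omega,n\omega]$, the functions $w$, $w'$ and $\eta'$ are $O(\varepsilon)$. For $0\le t\le n\omega$, so are $\rho$ and $\xi^t$. Let $\mathcal N_\varepsilon$ be the $C\varepsilon$-neighbourhood of $\{t_l\}$. By (3.5), $\mathcal E^t(\theta)=O(\varepsilon)$ always, and $\mathcal E^t(\theta)=O(\varepsilon^2)$ if $t+\theta\notin\mathcal N_\varepsilon$. Writing $|\mathcal A(t)|$ for the total variation measure, we obtain
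$$\int_0^{n\omega}|\Phi|\,dt\le o(\varepsilon)+C\varepsilon\int_0^{n\omega}|\mathcal A(t)|(\mathcal N_\varepsilon-t)\,dt .$$
By dominated convergence, the last integral tends to $\int_0^{n\omega}|\mathcal A(t)|(\{t_l-t:l\in\mathbb Z\})\,dt$.

The family $\mathcal A(t)$ is piecewise norm-continuous, hence separable in total variation. All its atoms therefore lie in one countable set. So the limiting integrand vanishes for all but countably many $t$, and $\|\Phi\|_{L^1}=o(\varepsilon)$.

Since $g_j(U_{t_j}+\xi^{t_j})=g_j(U_{t_j})=0$, we have $\ell_j\xi^{t_j}=o(\varepsilon)$. The sets $(\mathcal N_\varepsilon-t_j)\cap[-r,0)$ decrease to an $|\ell_j|$-null set, by (H2). Hence $\ell_j\mathcal E^{t_j}=o(\varepsilon)$ and $\gamma_j=o(\varepsilon)$. This proves the first claim. Then (3.7) follows from (3.4).

For discrete delays, $\mathcal A\mathcal E^t$ is $O(\varepsilon^2)$ outside a set of times of measure $O(\varepsilon)$, and $\ell_j\mathcal E^{t_j}=0$. With $C^2$ data, the Taylor remainders are $O(\varepsilon^2)$ as well. ∎

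Put $t_n^*=h\big((n-2K-1)\omega+t_1/2\big)$.

**Lemma 3.** Let $n\ge1$, and let the initial distance and $x_0,\dots,x_n$ be sufficiently small. Then
$$\mathsf D(t)\le C\|x_n\|\quad\text{on }[h((n-1)\omega),h(n\omega)],\qquad\text{and}\qquad \|x_n\|\le C\,\mathsf D(t_n^*).$$

*Proof.* The first bound is (3.4). For the second, note that $u_{t_n^*}$ is close to $U_{t_1/2}$ and is in the same mode $q$. By (H1), forward uniqueness and minimality of $\omega$, the arcs of $\Gamma_q$ pass through $U_{t_1/2}$ only once per period. So a point of $\Gamma_q$ nearest to $u_{t_n^*}$ has the form $U_b$ with $0<b<t_1$. Apply Lemma 1 from this point, over $2K+2$ periods. ∎

**Lemma 4.** Let $x\in Z$ be the state of a real solution of (2.1) on $\mathbb R$. There are solutions $u^\varepsilon$ with $x_0=\varepsilon x+o(\varepsilon)$ whose initial segments tend to $U_{t_1/2}$ in $\mathcal C$. The derivatives of these segments have uniformly bounded variation.

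*Proof.* For the linear solution, $w=v+\eta U'$ has no jumps and is locally Lipschitz. Prescribe the history $(\varepsilon w,\varepsilon d)$ on $J-(4K+1)\omega$, and apply Lemma 2 with $n=4K+1$. Regard $t_0^*$ as the initial time. By then the equation has been running for longer than $2r$.

Near the orbit, a solution is uniformly Lipschitz from its starting time onward. After a further time $r$, its derivative $f_q(u_t)$ is uniformly Lipschitz between switchings. This gives the last assertion. ∎

Lemmas 3 and 4 give an **escape criterion**. Suppose that for some sufficiently small $\varepsilon_0>0$ and all small $\varepsilon$, the sequence $x_n$ of $u^\varepsilon$ leaves the ball of radius $\varepsilon_0$. At the first exit, $\varepsilon_0<\|x_n\|\le C\varepsilon_0$. So $\mathsf D(t_n^*)\ge\varepsilon_0/C$, and $U$ is unstable.

*Remark.* In [GR], distance is measured to the whole orbit, without regard to the mode. Our notion of stability implies theirs. In their setting $r=\omega$, so $t\mapsto U_t$ is injective modulo $\omega$, and the proof of Lemma 3 works for their distance too. Our instability conclusions therefore also hold in their sense.

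## 4. Proofs of Theorems A and C

**Theorem A(1).** Choose an equivalent norm on $Z$ with $\|L\|<\varrho$. By (3.7), $\|x_n\|\le C\varepsilon\varrho^n$. Lemmas 1 and 3 give asymptotic stability.

Since $\eta'$ decays at the same rate, $\eta(t)$ converges to some $\delta_\infty=O(\varepsilon)$, and
$$|\eta(t)-\delta_\infty|+\|u_{t+\eta(t)}-U_t\|\le C\varepsilon\varrho^{t/\omega}\qquad(t\ge0).$$
The stated estimate follows because $U$ is Lipschitz. Lemma 1 covers the initial interval.

**Theorem A(2).** Choose $\varrho\in(1,R)$ such that no multiplier has modulus $\varrho$. Split $Z=Z^+\oplus Z^-$ along this circle. In suitable norms,
$$\|Lx^+\|\ge\varrho_+\|x^+\|,\qquad\|Lx^-\|\le\varrho_-\|x^-\|,\qquad\varrho_-<\varrho<\varrho_+ .$$
By (3.7), in a small ball the inequality $\|x_n^-\|\le\|x_n^+\|$ is preserved and implies $\|x_{n+1}^+\|\ge\varrho\|x_n^+\|$. Apply Lemma 4 to a nonzero element of $Z^+$, and use the escape criterion. ∎

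**Theorem C.** We use two standard facts on bounded intervals.

(a) Let $\|z\|_\infty\le1$, and let $z'$ range over a bounded set of $BV$. Then, for $s<1+1/p$, we have $\|z\|_{W^{s,p}}\le C\|z\|_\infty^{\gamma}$ with some $\gamma>0$. Indeed, $BV\subset W^{\sigma,p}$ for $\sigma<1/p$, and we interpolate between $L^p$ and $W^{1+\sigma,p}$. For $s<1$, a bound on $\|z'\|_{L^p}$ suffices.

(b) For $s<1/p$, extension by zero is bounded in $W^{s,p}$ [Tr, §2.8.7]. For $1/p<s<1+1/p$, extension by the boundary value is bounded. For $s<1$ see [Gr, §1.4.4]; for $s\ge1$, extend the derivative by zero.

Let the initial state at time $b$ be $\varepsilon$-close to $U_b$ in $X$. Choose $b'\in[b+2r,b+2r+\omega]$ congruent to $t_1/2$ modulo $\omega$. By Lemma 1, $|u-U|\le C\varepsilon$ on $[b,b']$, and the modes agree at $b'$. So the results in $\mathcal C$ apply from time $b'$. From then on $u_t'$ is bounded in $BV$, as in Lemma 4. Fact (a) transfers smallness and convergence from $\mathcal C$ to $X$.

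On $[b-r,b']$ write $u-U=z^0+z^1$, where $z^0$ is the initial deviation continued by the constant $u(b)-U(b)$. By (b), all segments of $z^0$ are $O(\varepsilon)$ in $X$. For $\mathbb B^s_p=L^p(-2T,0)\cap W^{s,p}(-T-\sigma,0)$, apply (b) on the shorter interval.

The function $z^1$ vanishes before $b$ and is uniformly $O(\varepsilon)$. Its derivative is bounded in $L^p$, because the $F_q$ are Lipschitz. If $s\ge1$, then $u$ is bounded in $W^{1,1}$, so $(z^1)'$ is bounded in $BV$. By (a), $\|u_t-U_t\|_X\le C\varepsilon^\gamma$ on $[b,b']$.

If the modes of $u$ and $U$ differ at time $t$, then $t=t_j+O(\varepsilon)$ for some $j$. Replacing $U_t$ by $U_{t_j}$ costs $O(\varepsilon^\gamma)$, by (a). This proves the stability assertions.

Instability, here and in Section 5, is proved with the solutions of Lemma 4. Their initial segments converge in $X$, by (a). At time $t_n^*$ their distance from the orbit is bounded below in $\mathcal C$. All the functions involved are uniformly Lipschitz, so this distance is bounded below in $L^1$, and hence in $X$. ∎

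## 5. The critical case

Assume the hypotheses of Theorem B. Let $\Pi$ be the linear functional on $Z$ with $\Pi L=\mu\Pi$ that takes the value 1 on the class of $(v,d)$. Put $z_n=\Pi x_n$. Let $x_n^s$ be the spectral component of $x_n$ belonging to the open unit disc.

**Lemma 5.** The normalized adjoint solution $y$ exists and is unique. For a solution of (3.1) with states $x_n$, and $n_1<n_2$,
$$\mu^{-n_2}\Pi x_{n_2}-\mu^{-n_1}\Pi x_{n_1}=\int_{n_1\omega}^{n_2\omega}y\Phi\,dt-\sum_{n_1m<j\le n_2m}y(t_j)\Delta_j\gamma_j . \tag{5.1}$$

*Proof.* Past values of $d_j$ do not affect the future. Since $\Pi=\mu^{-n}\Pi L^n$, the functional $\Pi$ depends only on the function component of a state. Consider
$$\psi'=\sum_i A_i\psi(\cdot-\tau_i)+\Phi,\qquad\psi(t_j)=S_j\psi(t_j-)+I_j,$$
with forcing of bounded support and $\psi=0$ in the distant past.

Once the forcing has ended, $\mu^{-n}\Pi x_n$ is independent of $n$. For supports in a fixed interval, it is a bounded linear functional of $\Phi\in L^1$ and the $I_j$. So it equals $\int y\Phi+\sum y_jI_j$ for some $y\in L^\infty_{\rm loc}$ and rows $y_j$. Shifting the forcing by $\omega$ gives $y(t+\omega)=\mu^{-1}y(t)$.

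The functional vanishes on the forcing produced by any compactly supported, piecewise $C^1$ function $\psi$. Taking $\psi$ supported between switchings gives the differential equation in (2.2). For general $\psi$, integration by parts then gives $y(t_j)=y_j$ and $y(t_j-)=y_jS_j$. Formula (5.1) follows by linearity, with $I_j=-\Delta_j\gamma_j$.

If $\tilde v$ solves (2.1), then $\tilde v1_{[0,\infty)}$ has forcing $I_0=\tilde v(0)$ and $\Phi=\sum_iA_i\tilde v(\cdot-\tau_i)1_{[0,\tau_i)}$. Hence $\Pi=\langle y,\cdot\rangle$, which gives the normalization.

Conversely, let $y$ be any normalized solution of (2.2). The pairing
$$y(t)\psi(t)+\sum_i\int_t^{t+\tau_i}y(s)A_i(s)\psi(s-\tau_i)\,ds$$
has derivative $y\Phi$ and jumps $y(t_j)I_j$. So $\langle y,\cdot\rangle$ is a normalized left eigenvector of $L$, and equals $\Pi$ by simplicity. It follows that $y$ is the kernel constructed above. ∎

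### 5.1 The quadratic term

For an amplitude $\zeta$, take the real solution $2\operatorname{Re}(\zeta(v,d))$ of (2.1). If $\mu$ is real, take $\zeta(v,d)$ with $\zeta\in\mathbb R$ instead. Let $\hat w,\hat\eta$ be the functions associated with this solution in Section 3.1. Put
$$\sigma_i(t)=\hat\eta(t)-\hat\eta(t-\tau_i),\qquad\hat\xi_i(t)=\hat w(t-\tau_i)+\sigma_i(t)U'(t-\tau_i).$$
With second derivatives evaluated along $U$, define
$$\begin{aligned}Q_0(\zeta)={}&\int_0^\omega y\Big\{\sum_iA_i\Big[(\hat w'-\hat\eta'U')(t-\tau_i)\,\sigma_i+\tfrac12U''(t-\tau_i)\,\sigma_i^2+\hat\eta'(t)\hat\xi_i\Big]+\tfrac12D^2F[\hat\xi,\hat\xi]\Big\}dt\\&+\sum_{j=1}^m\frac{y(t_j)\Delta_j}{2\nu_j}D^2g_j[\hat w(t_j),\hat w(t_j)].\end{aligned} \tag{5.2}$$
Here $U''$ is the almost-everywhere derivative. The function $Q_0$ is a quadratic form in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Writing $\sigma_\pm=\max(\pm\sigma,0)$, set
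$$\begin{aligned}Q(\zeta)=Q_0(\zeta)&+\frac12\sum_{i,l:\ t=t_l+\tau_i\in(0,\omega]}y(t-)A_i(t-)\Delta_l\,\sigma_i(t)_+^2\\&+\frac12\sum_{i,l:\ t=t_l+\tau_i\in[0,\omega)}y(t)A_i(t)\Delta_l\,\sigma_i(t)_-^2,\end{aligned} \tag{5.3}$$
and
$$a(\zeta)=\lim_{P\to\infty}\frac1P\sum_{n=0}^{P-1}\operatorname{Re}\frac{Q(\mu^n\zeta)}{\mu^n\zeta},\qquad\zeta\in\mathbb T . \tag{5.4}$$
The function $Q$ is continuous and positively homogeneous of degree two. The limit (5.4) is uniform. It is a finite average if $\mu$ is a root of unity, and the mean over the circle otherwise.

In Theorem B(4), the operator $L$ and the response to forcing depend norm-continuously on $\kappa$. Hence so do the spectral projections, the normalized eigenvectors and $y|_{[0,\omega]}$. We define $z_n$ and $x_n^s$ using the current value of $\kappa$. All estimates in Section 3 are uniform for small $\kappa$.

**Lemma 6.** As $|z_n|+\|x_n^s\|/|z_n|+|\kappa|\to0$,
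$$z_{n+1}=\mu_\kappa\big(z_n+Q(z_n)\big)+o(|z_n|^2).$$

*Proof.* Take $n=0$ and $\varepsilon=|z_0|$. It suffices to consider sequences of solutions along which $z_0/\varepsilon\to\zeta$. By Lemma 2, $(w,\eta')/\varepsilon\to(\hat w,\hat\eta')$ uniformly on $[-2K\omega,\omega]$.

By (3.2), $\rho(t,-\tau_i)/\varepsilon\to\sigma_i(t)$ uniformly on $[-K\omega,\omega]$. On the same interval, $\xi^t(-\tau_i)/\varepsilon\to\hat\xi_i(t)$ boundedly, and locally uniformly away from the points $t_l+\tau_i$. By (3.3), $w'/\varepsilon$ also converges boundedly, and locally uniformly off a finite set. Its limit must be $\hat w'$.

We insert (3.6) into (5.1) and divide by $\varepsilon^2$. On the interval concerned, $U$ is the sum of a function with Lipschitz derivative and finitely many corners $\Delta_l(t-t_l)_+$.

Omit for now the contribution of these corners to the last bracket of (3.5). The rest of $\varepsilon^{-2}\mathcal E^t(-\tau_i)$ converges boundedly and almost everywhere to
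$$(\hat w'-\hat\eta'U')(t-\tau_i)\,\sigma_i+\tfrac12U''(t-\tau_i)\,\sigma_i^2 .$$
The other terms of $\varepsilon^{-2}\Phi$ converge in the same sense to $\hat\eta'\sum_i A_i\hat\xi_i+\frac12D^2F[\hat\xi,\hat\xi]$. The switching condition gives
$$\varepsilon^{-2}\gamma_j\to-D^2g_j[\hat w(t_j),\hat w(t_j)]/(2\nu_j).$$
Together these terms yield $Q_0(\zeta)$.

The corner at $t_l$ contributes $\Delta_l\,\mathcal K(t-t_*,\rho)$ to $\mathcal E^t(-\tau_i)$, where $t_*=t_l+\tau_i$ and
$$\mathcal K(s,\rho)=\begin{cases}(s+\rho)_+,&s<0,\\ (s+\rho)_-,&s\ge0.\end{cases}$$
Substitute $t=t_*+\varepsilon s$. Then $\varepsilon^{-1}\mathcal K(t-t_*,\rho)\to\mathcal K(s,\sigma_i(t_*))$, with uniformly bounded values and supports. Finally,
$$\int_{-\infty}^0\mathcal K(s,\sigma)\,ds=\tfrac12\sigma_+^2,\qquad\int_0^\infty\mathcal K(s,\sigma)\,ds=\tfrac12\sigma_-^2 .$$
Integration against $yA_i$ over $[0,\omega]$ therefore gives the two sums in (5.3). ∎

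### 5.2 Proof of Theorem B

**The coefficient.** In $Q(\zeta)/\zeta$, a term of the last sum in (5.3) with $t=0$ becomes the analogous term with $t=\omega$ when $\zeta$ is replaced by $\mu\zeta$. In computing (5.4), we may thus take both sums over $(0,\omega]$.

Now use $\sigma_-^2=\sigma^2-\sigma_+^2$. The function $yA_i$ jumps only at switching times. So, up to a quadratic form, $Q$ may be replaced by
$$\frac12\sum y(t_j)\big[S_jA_i(t_j-)-A_i(t_j)\big]\Delta_l\,\sigma_i(t_j)_+^2,$$
with the same index set as in (2.3).

A quadratic form divided by $\zeta$ is odd. It averages to zero if $\mu=-1$ or if $\mu$ is not a root of unity. For $c=d_j-d_l$, the remaining averages in these two cases are
$$\tfrac12(c_+^2-c_-^2)=\tfrac12|c|c,\qquad\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm i\phi}\big(2\operatorname{Re}(ce^{\mathrm i\phi})\big)_+^2\,d\phi=\frac8{3\pi}|c|c .$$
This proves part 1.

**A cone.** By Lemma 2, in a suitable norm and with some $\vartheta<1$,
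$$|z_{n+1}-\mu_\kappa z_n|\le C\|x_n\|^2,\qquad\|x^s_{n+1}\|\le\vartheta\|x_n^s\|+C\|x_n\|^2 .$$
Put $e_n=\|x_n^s\|/|z_n|$, with $e_n=\infty$ if $z_n=0$. Fix $\vartheta'\in(\vartheta,1)$ and $\theta\in(0,1)$. For $x_n$ and $\kappa$ small enough, depending on $\theta$,
$$\begin{aligned}e_n>\theta&\ \Longrightarrow\ \|x^s_{n+1}\|\le\vartheta'\|x^s_n\|,\\ e_n\le\theta&\ \Longrightarrow\ e_{n+1}\le\vartheta'e_n+C|z_n|\le\theta .\end{aligned} \tag{5.5}$$
A small solution that never enters the cone $e_n\le\theta$ converges exponentially. Any other small solution enters it with size $O(\|x_0\|/\theta)$. It then stays in the cone, with $z_n\ne0$, as long as it remains small. Lemma 4 provides arbitrarily small solutions in the cone.

**Averaging.** Given $\epsilon>0$, choose $P$ so that the average in (5.4) is uniformly within $\epsilon/2$ of $a$. By Lemma 6,
$$\log|z_{n+1}/z_n|=G+\operatorname{Re}\big(Q(z_n)/z_n\big)+o(|z_n|),$$
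and $z_{n+i}=\mu^iz_n(1+o(1))$ for $0\le i\le P$. Choose $\theta$ small, and then the ball and $\kappa$ small. Inside the cone we obtain
$$\Big|\frac1P\log\frac{|z_{n+P}|}{|z_n|}-G-a\Big(\frac{z_n}{|z_n|}\Big)|z_n|\Big|\le\epsilon|z_n| . \tag{5.6}$$
Fix a time $n$ at which the solution is in the cone, and put $X_i=|z_{n+iP}|$.

**Part 2.** Here $G=0$. For small $\epsilon$, (5.6) gives $X_{i+1}\ge X_ie^{cX_i}$ with $c>0$. Every solution in the cone therefore leaves a fixed small ball, and the escape criterion applies.

**Parts 3 and 4.** For small $\epsilon$, put $b_1=-\max a-\epsilon>0$ and $b_2=-\min a+\epsilon$. Then
$$X_ie^{P(G-b_2X_i)}\le X_{i+1}\le X_ie^{P(G-b_1X_i)} .$$

If $G=0$, then $X_i$ decreases to zero, and
$$Pb_1\le X_{i+1}^{-1}-X_i^{-1}\le Pb_2+o(1).$$
Hence $U$ is asymptotically stable, and $\|x_n\|$ is comparable to $1/n$ for large $n$.

If $G>0$ is small, the maps $X\mapsto Xe^{P(G-bX)}$, with $b=b_1,b_2$, are increasing on a fixed small interval. Their positive orbits in that interval converge monotonically to $G/b$. By comparison, $X_i\le\max(X_0,G/b_1)$, so the solution stays small, and
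$$G/b_2\le\liminf X_i\le\limsup X_i\le G/b_1 .$$
In both cases, Lemma 3 converts these bounds into the stated bounds for $\mathsf D$.

Finally, (5.5) gives $\limsup e_n\le C\limsup|z_n|$. This is zero in part 3 and $O(G)$ in part 4. So for any $\epsilon>0$, (5.6) holds for all large $n$, provided $\kappa$ is small enough. If $a$ is constant, we may then take $b_1$ and $b_2$ arbitrarily close to $|a|$. This gives the sharp asymptotics. ∎

## 6. Proof of Theorem D

For (1.1) we have $\omega=r=2T$, $t_j=jT$, and
$$\ell_j=(-1)^{j+1}M,\qquad\Delta_j=2(-1)^jk,\qquad\nu_j=\nu,\qquad S_j=S .$$
The formal linearization in [GR] is the half-period map of (2.1), followed by the addition of $d_1U'$. Its square is the period map modulo $U'$, so their undecided case is $R=1$.

**Part 1.** The multipliers and their multiplicities are defined through solutions on $\mathbb R$. We may therefore compute them using the state
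$$(x,\varphi)=(v(0),v|_{(-\omega,0)})\in\mathbb C^N\times L^1 .$$
Write the period map in blocks $\mathcal M_{11},\dots,\mathcal M_{22}$. The block $\mathcal M_{22}$ is a Volterra operator with bounded kernel, so $\mathrm{Id}-z\mathcal M_{22}$ is invertible for every $z$.

The equation $\varphi=z(\mathcal M_{21}x+\mathcal M_{22}\varphi)$ says that $v(t-\omega)=zv(t)$ on $(0,\omega)$. In that case $v'=(zA-B)v$ between the jumps. The Schur complement of $\mathrm{Id}-z\mathcal M$ is therefore
$$\mathrm{Id}-z\big(Se^{T(zA-B)}\big)^2 .$$
The Schur factorization has entire invertible factors, and such factors preserve algebraic multiplicities [KV]. So the multiplicity of $\mu=1/z$ is the order of the zero of the determinant of this matrix.

For $z=\lambda^{-2}$, that determinant is $(-1)^N\lambda^{-2N}\chi(\lambda)\chi(-\lambda)$. Also, $SE(1)U'(0)=U'(T)=-U'(0)$, so $\chi(1)=0$.

**Part 2.** Put $c_j=-y(t_j)\Delta_j$, so that $c_{j-2}=\lambda^2c_j$. By the matrix determinant lemma,
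$$\Theta(\zeta):=\frac{\chi(\zeta)}{\chi_0(\zeta)}=1-\frac2\nu ME(\zeta)(\zeta+E(\zeta))^{-1}k .$$
For complex $\zeta$ near $\lambda$, define $v^\zeta$ by $v^\zeta(t+T)=-\zeta v^\zeta(t)$ and
$$v^\zeta(t)=-2\zeta\,e^{t(\zeta^{-2}A-B)}(\zeta+E(\zeta))^{-1}k\qquad(0\le t<T).$$
Its jump at $t_j$ is $-\zeta^j\Delta_j$, and $-\ell_jv^\zeta(t_j-)/\nu=\zeta^j(1-\Theta(\zeta))$. So it solves (3.1) with $d_j=\zeta^j$, $\Phi=0$ and $\gamma_j=\zeta^j\Theta(\zeta)$. We take $v=v^\lambda$, for which $d_j=\lambda^j$. The value of $a$ in Theorem D refers to this normalization; any other multiplies $a$ by a positive number.

For $|\zeta|>1$, let $n_2=0$ and $n_1\to-\infty$ in (5.1). This gives
$$\Pi v^\zeta=\sum_{j\le0}c_j\gamma_j=\frac{\Theta(\zeta)\,(c_0+c_{-1}/\zeta)}{1-\lambda^2/\zeta^2}.$$
Letting $\zeta\to\lambda$, we find
$$c_1\lambda+c_2\lambda^2=c_0+c_{-1}/\lambda=\frac2{\lambda\Theta'(\lambda)} .$$

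In (2.3) we have $l=j-2$ and $\frac12y(t_j)(S-\mathrm{Id})A\Delta_{j-2}=c_jMAk/\nu$. Hence
$$\Lambda=\frac{MAk}\nu\,|1-\lambda^{-2}|\,(1-\lambda^{-2})\,\frac{2\chi_0(\lambda)}{\lambda\chi'(\lambda)} .$$
Theorem B(1) finishes the proof. ∎

## 7. Two examples

Both examples have the form (1.1) and satisfy the standing assumptions of [GR]. At the critical gains, the theorem of [GR] gives no conclusion.

### 7.1 Equal multipliers, opposite stability

Let $b_1,b_2>0$ and $E_i=e^{-b_i}$. Consider
$$u_1'=\mathcal H(u_1+u_2)-b_1u_1,\qquad u_2'=-b_2u_2+c\,\big(u_1(t-2)-u_1(t)\big),$$
with thresholds $\pm\tanh(b_1/2)/b_1$. There is a symmetric orbit with $T=1$, $U_2=0$, and $U_1$ monotone between the thresholds. Here $\nu=2E_1/(1+E_1)$ and $MAk=c$.

Put $g=\frac{2c}\nu\int_0^1e^{-b_2(1-t)-b_1t}\,dt$. The matrix $E(\lambda)$ is triangular, and direct calculation gives
$$\chi(\lambda)=\frac{(\lambda-1)\big(\lambda^2+(E_2+g)\lambda+g\big)}\lambda,\qquad\chi_0(\lambda)=(\lambda+E_1)(\lambda+E_2).$$
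Choose $c>0$ so that $g=1$. The nontrivial roots then lie on the unit circle, with $\operatorname{Re}\lambda=-(1+E_2)/2$. They are not roots of unity, except for countably many $b_2$. Moreover,
$$\operatorname{Re}\frac{(1-\lambda^{-2})\chi_0(\lambda)}{\lambda\chi'(\lambda)}=\operatorname{Re}\frac{(\lambda+E_1)(\lambda+E_2)}{\lambda(\lambda-1)}=\frac{(1-E_2)\big(1-E_1(1+E_2)\big)}2 .$$
For the non-exceptional $b_2$, the orbit is thus asymptotically stable if $E_1(1+E_2)>1$, and unstable if $E_1(1+E_2)<1$. The multipliers do not depend on $b_1$.

### 7.2 A stable orbit without asymptotic phase

Consider the scalar equation
$$u'=\mathcal H(u)+c\,\big(u(t-2)-u(t)\big)$$
with thresholds $\pm\frac12$. The orbit $U$ is the triangle wave with slopes $\pm1$. Here $T=\nu=1$ and $S=-1$.

Let $c=-\frac12$. By Theorem D, the multipliers are the reciprocals of the zeros of
$$e^{z-1}-z=(z-1)^2\int_0^1(1-s)e^{s(z-1)}\,ds .$$
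For $|z|\le1$ the integral has positive real part. So $U$ is critical, with $\mu=1$.

We can take $v=-tU'(t)$, $d_j=j$ and $y=-U'$. For $\zeta=1$ this gives $\hat\eta=t$, $\hat w=0$, $\sigma_1=2$ and $\hat\xi=(0,2U')$. Hence $Q_0=0$. Since $y(t_j-)\Delta_j=2$ and $y(t_j)\Delta_j=-2$, formula (5.3) gives
$$Q(\zeta)=-4\zeta|\zeta|,\qquad a\equiv-4 .$$

Thus $U$ is asymptotically stable. Nearby solutions that do not converge exponentially have $z_n\sim\pm1/(4n)$. Their switching times satisfy
$$s_j-s_{j-1}-1\sim\pm\frac1{2j},\qquad s_j-j\sim\pm\tfrac12\log j,$$
so they have no asymptotic phase.

For $c=-\frac12-\kappa$ with small $\kappa>0$, we get $G=4\kappa+O(\kappa^2)$. Nearby solutions that do not converge to the orbit eventually have switching intervals of length $1\pm\kappa(1+o(1))$.
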